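\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\oX}{\overline{X}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sigma invariants and abelian coverings]{Sigma invariants and finiteness of abelian coverings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber, Geoghegan and Sch\"utz showed that the Sigma invariants of a finite CW-complex decide which of its abelian coverings have finite $k$-skeleton up to homotopy. We give a short proof of their theorem which uses only the basic homotopy theory of CW-complexes. The main step pulls a disc into a bounded region by running finitely many homotopies one after the other, for times prescribed by a partition of unity.
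\end{abstract}

\maketitle

\section*{Introduction}

The invariants of Bieri, Neumann, Strebel and Renz \cite{bns,br,renz} determine the finiteness properties of normal subgroups with abelian quotient. Motivated by the topology of closed 1-forms, Farber, Geoghegan and Sch\"utz \cite{fgs} carried this theory over to an arbitrary finite connected CW-complex $X$. Their invariant $\Sigma^k(X)$, recalled in Section \ref{sigma}, consists of those nonzero homomorphisms $\pi_1(X)\to\R$ in whose direction the $k$-skeleton of $X$ can be moved. For a covering space $\oX$, let $S(X,\oX)$ be the set of nonzero homomorphisms $\pi_1(X)\to\R$ which vanish on $\pi_1(\oX)$. In both sets, positive multiples are identified. The main result of \cite{fgs} reads as follows.

\begin{theorem*}[Farber-Geoghegan-Sch\"utz]
Suppose that $\oX$ is a connected regular covering of a finite connected CW-complex $X$, and that its group of covering transformations is abelian. Then for each $k\geq 1$ these two conditions are equivalent.
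\begin{enumerate}
\item $\oX$ has the homotopy type of a CW-complex with finite $k$-skeleton.
\item $S(X,\oX)\subset\Sigma^k(X)$.
\end{enumerate}
If (2) holds with $k=\dim X$, then $\oX$ is finitely dominated.
\end{theorem*}

The proof in \cite[\S 7]{fgs} passes through a theorem on chain complexes over group rings. One direction uses a double complex corrected by higher homotopies, and two spectral sequences. The other builds two successive chain homotopies degree by degree, with estimates on their supports. Wall's finiteness theory \cite{wall,wall2} then leads back to spaces. For $k\geq 2$ this last step also needs $\pi_1(\oX)$ to be finitely presented, which is a case of Renz's theorem \cite[Satz C]{renz}.

Several related results have other proofs. Renz's theorem, which corresponds to aspherical $X$, has been extended to actions on CAT(0) spaces by Bieri and Geoghegan \cite{bg}, and its harder direction to locally compact groups by Bux, Hartmann and Quintanilha \cite{bhq}. Criteria for finite domination in terms of Novikov rings are given in \cite{ran,sch,hq}. Fisher \cite{fis} found a short homological proof of such a criterion, for chain complexes and infinite cyclic coverings.

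In this article we prove the whole theorem directly in $\oX$, using none of these results. Both conditions are compared with a third one: discs of dimension at most $k$ with boundary in a given compact set can all be pulled into one larger compact set. Section \ref{criterion} shows that this is equivalent to (1), and Sections \ref{skeleton} and \ref{discs} show that it is equivalent to (2). The theorem is deduced in Section \ref{proof}. Neither chain complexes nor the universal covering appear, and low dimensions need no separate treatment.

The difficulty in the theorem is that (2) provides one homotopy for each direction, and these must be combined into a single homotopy which moves inwards. Instead of patching them cell by cell, we compose them. A partition of unity on the sphere of directions divides a total time $T$ among $m$ homotopies. Each gains at least its share of $T$, less a constant independent of $T$. For large $T$ the composite therefore moves inwards.

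To our knowledge this way of combining the homotopies is new in the subject, but its ingredients are not. The use of compactness of the sphere together with a Euclidean estimate goes back to Bieri and Strebel \cite{bs} and to \cite{br}. That iteration increases the gain of a homotopy but not its loss is exploited in \cite[\S 7]{fgs}, and a single homotopy is run for a variable time in \cite[\S 1]{fgs}. Composing homotopies along a partition of unity is a classical device in the theory of fibrations, see Dold \cite{dold}. Section \ref{criterion} is a geometric variant of the criteria of Wall \cite{wall} and Brown \cite{brown}, and the induction in Section \ref{skeleton} is of the kind used in \cite{bg} and \cite[\S 2]{fgs}.

Besides homotopy extension and cellular approximation, we quote two textbook facts from \cite[\S 4.1]{hat}. They are stated where they are used.

\section{Sigma invariants and height functions}\label{sigma}

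A \emph{closed 1-form} $\omega$ on $X$ is given by continuous real functions on the sets of an open cover, with locally constant differences. It can be integrated along paths, and it \emph{represents} the homomorphism $\pi_1(X)\to\R$ obtained by integrating along loops.

\begin{definition}[{\cite[\S 2]{fgs}}]\label{defsigma}
Let $\omega$ represent $\xi\neq 0$. Then $\xi\in\Sigma^k(X)$ means that there are $\varepsilon>0$ and a cellular homotopy $X^{(k)}\times[0,1]\to X$, starting at the inclusion, such that $\omega$ has integral at least $\varepsilon$ along the track of every point.
\end{definition}

Such a homotopy ends in $X^{(k)}$, so it can be repeated to make $\varepsilon$ as large as we like. The choice of $\omega$ is then immaterial: two choices differ by the differential of a continuous function on the compact space $X$, so their integrals differ by a bounded amount.

We fix $X$, $\oX$ and $k$ as in the theorem. Let $Q$ be the group of covering transformations, a finitely generated abelian group. Give $V=Q\otimes\R$ an inner product, with unit sphere $S$. The natural map $Q\to V$, $g\mapsto\bar g$, has finite kernel and its image is a lattice. Since $Q$ permutes the cells of $\oX$ freely and $V$ is contractible, induction over the skeleta gives a \emph{height function} $h:\oX\to V$ with
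\[
h(gx)=h(x)+\bar g .
\]
Choose $\delta>0$ such that the $h$-image of each closed cell has diameter at most $\delta$, and each point of $V$ is within $\delta$ of the lattice. We write
\[
Y=\oX^{(k)},\qquad B(v,r)=\{y\in Y \mid \|h(y)-v\|\leq r\}.
\]
The closed set $B(v,r)$ meets only finitely many cells, so it is compact.

\begin{definition}
A \emph{motion} is a $Q$-equivariant cellular homotopy $H:Y\times[0,1]\to\oX$ such that $H_0$ is the inclusion. Its set of \emph{directions} is
\[
U(H)=\{u\in S\mid \langle u,hH_1(y)-h(y)\rangle>1\mbox{ for all }y\in Y\}.
\]
\end{definition}

The points of $S(X,\oX)$ are the homomorphisms $\xi_u$ induced by $g\mapsto\langle u,\bar g\rangle$, for $u\in S$. The function $\langle u,h\rangle$ defines a closed 1-form on $X$ which represents $\xi_u$. Its integral along a path is the increase of $\langle u,h\rangle$ along a lift. Motions are precisely the lifts of cellular homotopies of the inclusion $X^{(k)}\subset X$, so Definition \ref{defsigma} becomes
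\begin{equation}\label{dictionary}
\xi_u\in\Sigma^k(X)\quad\Longleftrightarrow\quad u\in U(H)\mbox{ for some motion }H.
\end{equation}

As $H_1(Y)\subset Y$, we can extend a motion to a map $H:Y\times[0,\infty)\to\oX^{(k+1)}$ by setting $H_{n+s}=H_s\circ(H_1)^n$ for integers $n\geq0$ and $s\in[0,1]$.

\begin{lemma}\label{drift}
Let $H$ be a motion. Then $U(H)$ is open in $S$, and there is $M\geq 1$ such that
\[
\|hH_t(y)-h(y)\|\leq M(t+1),\qquad \langle u,hH_t(y)-h(y)\rangle\geq t-M
\]
for all $y\in Y$, $t\geq 0$ and $u\in U(H)$.
\end{lemma}

\begin{proof}
The function $(y,s)\mapsto hH_s(y)-h(y)$ on $Y\times[0,1]$ is $Q$-invariant, so it factors through the compact space $X^{(k)}\times[0,1]$. Hence $U(H)$ is open, and the function is bounded in norm, say by $M-1$. For $t=n+s$ the vector $hH_t(y)-h(y)$ is a sum of $n+1$ values of this function, $n$ of which are taken at time $1$. Its norm is thus at most $M(t+1)$, and its inner product with $u$ is at least $n-(M-1)\geq t-M$.
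\end{proof}

\section{A finiteness criterion for CW-complexes}\label{criterion}

A map $\varphi:(D^j,S^{j-1})\to(Z,L)$ \emph{compresses} into $L$ if it is homotopic, as a map of pairs, to a map with image in $L$. Here $S^{-1}=\emptyset$. The homotopy can then be chosen relative to $S^{j-1}$, because $D^j\times[0,1]$ deformation retracts onto $D^j\times\{1\}\cup S^{j-1}\times[0,1]$.

\begin{definition}\label{deftame}
A CW-complex $Z$ is \emph{$k$-tame} if each compact set $K\subset Z$ lies in a compact set $L\subset Z$ such that every map $(D^j,S^{j-1})\to(Z,K)$ with $0\leq j\leq k$ compresses into $L$.
\end{definition}

Compact sets lie in finite subcomplexes. So it is enough to test finite subcomplexes $K$, and $L$ can always be taken to be a finite subcomplex.

\begin{proposition}\label{tame}
For a connected CW-complex $Z$ the following are equivalent.
\begin{enumerate}
\item $Z$ has the homotopy type of a CW-complex with finite $k$-skeleton.
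\item $Z$ is $k$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that (2) is homotopy invariant. Let $a:Z\to Z'$ and $b:Z'\to Z$ be maps, $F$ a homotopy from the identity to $ba$, and assume that $Z'$ is $k$-tame. Given $K\subset Z$, choose $L'\subset Z'$ for $a(K)$ and put $L=F(K\times[0,1])\cup b(L')$. A disc $\varphi$ with boundary in $K$ is deformed by $F$ to $ba\varphi$, while its boundary stays in $L$. Now apply $b$ to a compression of $a\varphi$ into $L'$.

(1) $\Longrightarrow$ (2): We may assume that $Z^{(k)}$ is finite. For a finite subcomplex $K$, cellular approximation shows that $L=K\cup Z^{(k)}$ will do.

(2) $\Longrightarrow$ (1): For $j=0,\ldots,k$ in turn, we replace $Z$ by a homotopy equivalent complex with finite $j$-skeleton. So assume that $K=Z^{(j-1)}$ is finite, and choose a finite subcomplex $L$ for it. Compressing the characteristic maps of the $j$-cells outside $L$, we deform $L\cup Z^{(j)}$ into $L$, within $Z$ and relative to $L$. By cellular approximation, the pair $(Z,L)$ is therefore $j$-connected. For any $j$-connected CW-pair $(Z,L)$, the complex $Z$ is homotopy equivalent to one obtained from $L$ by attaching cells of dimension greater than $j$, see \cite[\S 4.1]{hat}. That complex has finite $j$-skeleton.
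\end{proof}

\section{Movability of the skeleton}\label{skeleton}

If $\oX$ is $k$-tame, its $k$-skeleton can be shifted by any vector, with an error which does not depend on the vector.

\begin{proposition}\label{shift}
Assume that $\oX$ is $k$-tame. Then there is $C\geq 0$ such that for every $w\in V$ some motion $H$ satisfies
\[
\|hH_1(y)-h(y)-w\|\leq C\quad\mbox{for all }y\in Y.
\]
\end{proposition}

\begin{proof}
Given $r\geq0$, choose a finite subcomplex $L$ for $K=B(0,r+\delta)$ as in Definition \ref{deftame}, and then $\rho(r)\geq r$ with $L^{(k)}\subset B(0,\rho(r)-\delta)$. For any $v\in V$ there is $g\in Q$ with $\|\bar g-v\|\leq\delta$, so that $B(v,r)\subset gK$ and $gL^{(k)}\subset B(v,\rho(r))$. Compressing first into $gL$ and then into its $j$-skeleton, we obtain:
\begin{itemize}
\item[$(*)$] For all $v\in V$ and $j\leq k$, a map $D^j\to\oX$ which sends $S^{j-1}$ into $B(v,r)\cap\oX^{(j-1)}$ is homotopic relative to $S^{j-1}$ to a map into $B(v,\rho(r))\cap\oX^{(j)}$.
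\end{itemize}
Put $C_{-1}=0$, $C_j=\rho(C_{j-1}+\delta)+\delta$ and $C=C_k$.

Now fix $w$. Starting with the inclusion $f_{-1}$, we construct equivariantly homotopic maps $f_j:Y\to\oX$ for $j\leq k$, such that $f_j$ is cellular on $\oX^{(j)}$ and
\begin{equation}\label{error}
\|hf_j(y)-h(y)-w\|\leq C_j\quad\mbox{for }y\in\oX^{(j)}.
\end{equation}
Pick one $j$-cell from each $Q$-orbit. If $\chi$ is its characteristic map, then $(*)$ applies to $f_{j-1}\chi$, with $v=h\chi(0)+w$ and $r=C_{j-1}+\delta$. The resulting homotopies and their translates form an equivariant homotopy of $f_{j-1}|\oX^{(j)}$ relative to $\oX^{(j-1)}$. Extend it to an equivariant homotopy of $f_{j-1}$, one orbit of cells at a time, and call the final map $f_j$. Then (\ref{error}) holds on the chosen cells by the definition of $C_j$. It holds on their translates because its left side is $Q$-invariant.

The homotopy from $f_{-1}$ to $f_k$ covers a homotopy between two cellular maps $X^{(k)}\to X$. Make the latter cellular relative to its two ends, and lift. This gives a motion with $H_1=f_k$.
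\end{proof}

\section{Movability of discs}\label{discs}

A motion which is stopped at a non-integral time may have left $Y$. The following lemma lets us return to $Y$ at a bounded cost.

\begin{lemma}\label{back}
For $j\leq k$, every map $\varphi:D^j\to\oX^{(k+1)}$ is homotopic relative to $\varphi^{-1}(Y)$ to a map $\varphi':D^j\to Y$ with $\|h\varphi'(z)-h\varphi(z)\|\leq\delta$ for all $z\in D^j$.
\end{lemma}

\begin{proof}
The image of $\varphi$ meets finitely many open $(k+1)$-cells $e$. Since $j<k+1$, we can make $\varphi$ miss a point of $e$ by a homotopy which is stationary outside $\varphi^{-1}(e)$ and keeps $\varphi^{-1}(e)$ in $e$. This is the basic step of cellular approximation, see \cite[Lemma 4.10]{hat}. Do this for each $e$, and then project radially from the missed points to the boundaries of the cells. Any point which moves stays in one closed cell.
\end{proof}

We come to the main step.

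\begin{proposition}\label{pull}
If $S(X,\oX)\subset\Sigma^k(X)$, then $\oX$ is $k$-tame.
\end{proposition}

\begin{proof}
If $V=0$, then $Y$ is finite and Proposition \ref{tame} applies. So let $V\neq 0$. By (\ref{dictionary}), Lemma \ref{drift} and compactness of $S$, there are motions $H^1,\ldots,H^m$ such that the open sets $U(H^i)$ cover $S$. Let $\lambda_1,\ldots,\lambda_m$ be a partition of unity subordinate to this cover, and let $M$ satisfy Lemma \ref{drift} for all $H^i$. Put
\[
T=m(M+\delta)+1,\qquad A=m\bigl(M(T+1)+\delta\bigr).
\]

Let $K\subset\oX$ be a finite subcomplex. Choose $r\geq A^2$ with $\|h\|\leq r$ on $K$, and put $R=r+1+A$. We show that $L=K\cup B(0,R)$ satisfies Definition \ref{deftame}. Take a continuous $\beta:[0,\infty)\to[0,1]$ which is $0$ on $[0,r]$ and $1$ on $[r+1,\infty)$, and define continuous functions $\tau_i:V\to[0,T]$ by
\[
\tau_i(v)=T\,\beta(\|v\|)\,\lambda_i(-v/\|v\|),\qquad\tau_i(0)=0.
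\]

Let $\varphi:(D^j,S^{j-1})\to(\oX,K)$ with $j\leq k$. By cellular approximation we may assume that its image lies in $Y$. Set $\varphi_0=\varphi$, and for $i=1,\ldots,m$ let $\varphi_i:D^j\to Y$ be the result of applying Lemma \ref{back} to the map
\[
z\longmapsto H^i\bigl(\varphi_{i-1}(z),\,\tau_i(h\varphi(z))\bigr).
\]
Note that all the times are read off from the original map $\varphi$. They vanish on $S^{j-1}$, so by scaling them down to zero we see that $\varphi_i$ is homotopic in $\oX$ to $\varphi_{i-1}$ relative to $S^{j-1}$. We claim that
\begin{equation}\label{gain}
\|h\varphi_m(z)\|^2\leq\max\{\|h\varphi(z)\|^2-1,\;R^2\}\quad\mbox{for all }z\in D^j.
\end{equation}

Fix $z$, and write $v=h\varphi(z)$, $d_i=h\varphi_i(z)-h\varphi_{i-1}(z)$ and $d=d_1+\dots+d_m$. Then $h\varphi_m(z)=v+d$, and $\|d\|\leq A$ by Lemmas \ref{drift} and \ref{back}. This proves (\ref{gain}) if $\|v\|\leq r+1$.

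If $\|v\|>r+1$, let $u=-v/\|v\|$. For every $i$ we have
\[
\langle u,d_i\rangle\geq\tau_i(v)-M-\delta .
\]
Indeed, either $\tau_i(v)=0$ and $d_i=0$, or $u\in U(H^i)$ and the same two lemmas apply. The numbers $\tau_i(v)$ add up to $T$, so $\langle u,d\rangle\geq T-m(M+\delta)=1$. As $\|v\|>A^2+1$, we get
\[
\|v+d\|^2=\|v\|^2-2\|v\|\langle u,d\rangle+\|d\|^2\leq\|v\|^2-2\|v\|+A^2\leq\|v\|^2-1,
\]
which proves (\ref{gain}).

Now repeat the construction with $\varphi_m$ in place of $\varphi$. The function $\|h\varphi\|^2$ is bounded on $D^j$, so by (\ref{gain}) the disc lies in $B(0,R)$ after finitely many rounds.
\end{proof}

\section{Finiteness results for abelian coverings}\label{proof}

\begin{proof}[Proof of the Theorem]
(1) $\Longrightarrow$ (2): By Proposition \ref{tame}, $\oX$ is $k$-tame. Given $u\in S$, apply Proposition \ref{shift} with $w=(C+2)u$. The motion obtained has $\langle u,hH_1(y)-h(y)\rangle\geq 2$ for all $y\in Y$, so $\xi_u\in\Sigma^k(X)$ by (\ref{dictionary}).

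(2) $\Longrightarrow$ (1): Combine Propositions \ref{pull} and \ref{tame}.

Finally, assume that (2) holds with $k=\dim X$. If $k=0$, then $\oX$ is a point. Otherwise (1) gives a cellular homotopy equivalence $a:\oX\to Z$ with $Z^{(k)}$ finite. Let $b$ be a homotopy inverse. Since $\oX$ has dimension $k$, the map $ba\simeq{\rm id}$ factors through the finite complex $Z^{(k)}$. Hence $\oX$ is finitely dominated.
\end{proof}

\begin{remark}
The equivalence of (1) and (2) only requires $X^{(k)}$ to be finite. The bound $\delta$ on diameters was used for cells of dimension at most $k$, and for the $(k+1)$-cells met by $H^1,\ldots,H^m$, and these fall into finitely many orbits. Taking for $X$ an Eilenberg-MacLane space of a group $G$ of type $F_k$, we thus also recover Renz's theorem \cite[Satz C]{renz}, with $\Sigma^k(G)$ defined as in \cite[\S 1]{fgs}.
\end{remark}

\end{document}
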